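\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Minimax Optimal Estimation of Arbitrary Additive Functionals of a Discrete Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of $\theta(P)=\sum_{i=1}^k\phi(p_i)$ from $n$ independent samples of a distribution $P$ on $k$ symbols. For every bounded function $\phi$, every $n\ge1$ and every $k\ge3$, we determine the quadratic minimax risk up to an absolute constant. It is the value of a convex problem of weighted polynomial approximation in one variable. Neither continuity of $\phi$ nor any relation between $n$ and $k$ is assumed. This answers a question of Fukuchi and Sakuma. The proof turns an arbitrary estimator into a sum of functions of the individual counts, with the same sample size and a constant loss in risk, and it also applies to $\sum_i\phi_i(p_i)$. As an application, we find explicit rates, for all sample and alphabet sizes, when $\phi$ has a singularity of order $\alpha\in(0,3/2)$ at the origin. These rates settle the open case of small alphabets and correct two earlier claims.
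\end{abstract}

\section{Introduction}

Write $\cM_k$ for the set of probability vectors $P=(p_1,\dots,p_k)$ on $[k]=\{1,\dots,k\}$. We observe independent samples $X_1,\dots,X_n$ from an unknown $P\in\cM_k$, or equivalently their histogram $N\sim\Mul(n,P)$. For a known bounded function $\phi:[0,1]\to\R$, the target is the \emph{additive functional}
\[
 \theta(P)=\sum_{i=1}^k\phi(p_i).
\]
Shannon entropy, power sums, support coverage and the distance to uniformity have this form. The difficulty of the problem is measured by
\begin{equation}\label{eq:risk}
 R^*(n,k;\phi)=\inf_T\sup_{P\in\cM_k}\E\bigl(T(N)-\theta(P)\bigr)^2 .
\end{equation}
Our aim is to determine $R^*$ up to a factor that depends on none of $n$, $k$ and $\phi$. We also consider $\theta(P)=\sum_i\phi_i(p_i)$, which includes the $\ell_1$ distance to a known distribution, and define $R^*$ in the same way. An estimator is \emph{additive} if it has the form $\sum_ig_i(N_i)$. Such estimators are often called linear.

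\noindent\textbf{Notations.}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constant $C$ is absolute, except that it may depend on $\phi$ where Definition~\ref{def:sing} below is assumed. We use $\wedge$ and $\vee$ for minimum and maximum, $\|\cdot\|$ for the supremum norm on $[0,1]$, and $\osc f=\sup f-\inf f$. For a nonnegative vector $x$, let $|x|=\sum_ix_i$. Finally, $(n)_r=n(n-1)\cdots(n-r+1)$, and $\cP_d$ denotes the polynomials of degree at most $d$.

\subsection{Related Work}

For entropy, the minimax risk is of order $k^2/(n\ln k)^2+\ln^2k/n$ when $n\gtrsim k/\ln k$ \cite{WY,JVHW}. Jiao, Venkat, Han and Weissman \cite{JVHW} also treated $\phi(p)=p^\alpha$. Their matching bounds require $\ln k\gtrsim\ln n$ if $\alpha\le1/2$, and concern alphabets of size $k\asymp n\ln n$ if $1<\alpha<3/2$. Fukuchi and Sakuma \cite{FS} considered functions whose $\ell$th \emph{divergence speed} is $p^\alpha$, which means that $|\phi^{(\ell)}(p)|=Wp^{\alpha-\ell}+O(1)$ with $W>0$. They take $\ell=4$ for $0<\alpha\le1$ and $\ell=6$ for $1<\alpha<3/2$. They left two questions open. One is the rate for $\alpha\le1/2$ and $k\lesssim\ln^4n$. The other is a characterization of the risk for arbitrary $\phi$.

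Several works address general $\phi$. Paninski \cite{Pan} designed additive estimators by minimizing bounds on the bias and variance, using essentially the weight $p+1/k$ that appears below. Valiant and Valiant \cite{VV} showed by linear programming duality that additive estimators have nearly optimal sample complexity. Their theorem requires a Lipschitz condition in relative earthmover distance and a target error that is not polynomially small on that scale. Hao and Orlitsky \cite{HO} gave general upper bounds in terms of local polynomial approximation, with a small power of $n$ lost in the variance. Adibi and Krysta \cite{AK} recently found the sample complexity of estimating $\ln\theta$ to fixed accuracy when $\phi$ is positive and has a leading power greater than one at the origin.

The closest general result is due to Polyanskiy and Wu \cite{PW}. They characterize the risk by a $\chi^2$ modulus of continuity when the parameters are drawn independently from an unknown prior. For deterministic parameters and independent observations, their lower bound is the modulus minus a term that accounts for the fluctuation of the functional under the prior. Such a bound is empty when this fluctuation dominates. The same obstacle produces the condition $k\gtrsim\ln^4n$ in the lower bound of \cite{FS}.

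\subsection{Contributions}

We answer both questions of \cite{FS}. Theorem~\ref{thm:char} characterizes $R^*(n,k;\phi)$ for every bounded $\phi$. Theorem~\ref{thm:add} shows that additive estimators are optimal up to an absolute constant for every bounded additive functional, symmetric or not. The proof does not require the functional to concentrate under a prior. It takes the H\'ajek projection \cite{Hajek} of a given estimator at a suitable point on a path of product priors, and then applies a minimax theorem, as in \cite{PW}.

We evaluate the characterization for the following class.

\begin{definition}\label{def:sing}
Let $0<\alpha<3/2$. Put $\ell=2$ if $\alpha\le1$ and $\ell=3$ otherwise. A function $\phi\in C[0,1]\cap C^\ell(0,1)$ has a \emph{singularity of order $\alpha$} if
\[
 \sup_{0<p<1}p^{\ell-\alpha}|\phi^{(\ell)}(p)|<\infty
 \qquad\text{and}\qquad
 \liminf_{p\downarrow0}p^{2-\alpha}|\phi''(p)|>0 .
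\]
\end{definition}

Repeated integration shows that the assumptions of \cite{FS} imply this condition. It also allows oscillating functions such as $p^\alpha(1+\varepsilon\sin\ln p)$, with $\alpha\ne1$ and $\varepsilon$ small. Table~\ref{tab:rates} lists the resulting rates.

\begin{table}[ht]
\centering
\caption{Minimax risk for all $n\ge2$ and $k\ge3$, where $M=n\ln(k\wedge n)$.}\label{tab:rates}
\begin{tabular}{llll}
\toprule
$\alpha$ & $R^*(n,k;\phi)$ up to constants & derivatives used here & in \cite{FS}\\
\midrule
$(0,1)$ & $k^2/(k+M)^{2\alpha}+k^{2-2\alpha}/n$ & 2 & 4\\
$1$ & $\ln^2(1+k/M)+\ln^2k/n$ & 2 & 4\\
$(1,3/2)$ & $(k\wedge M)^2/M^{2\alpha}+1/n$ & 3 & 6\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Poisson Sampling}

In the Poisson model the counts $\tilde N_i\sim\Poi(np_i)$ are independent, and $|p|$ need not equal one. The usual comparison with the multinomial model changes $n$ by a factor of two. For arbitrary $\phi$ we cannot assume that this changes the risk only by a constant. We therefore keep $n$ fixed and compare mass functions.

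\begin{lemma}\label{lem:pmf}
Let $m$ and $j$ be nonnegative integers.
\begin{enumerate}
\item[(a)] If $0\le p<1$, then $\Bin_{n,p}(m)\le\Poi_{np}(m)/(1-p)$.
\item[(b)] If $j^2\le m<(j+1)^2$, $m\le n/2$ and $\lambda\ge0$, then
$\Poi_\lambda(m)\lesssim e^{-(j-\sqrt\lambda)^2/2}\Bin_{n,j^2/n}(m)$.
\end{enumerate}
\end{lemma}
Part (a) is known \cite{DW}. Both parts are proved in the Appendix.

\subsection{Polynomial Approximation}

We use three classical inequalities \cite[Ch.~4]{DL}. Markov's inequality says that $\sup_I|Q'|\le(2d^2/\lambda)\sup_I|Q|$ for $Q\in\cP_d$ and an interval $I$ of length $\lambda$. Bernstein's inequality says that $\sup|f'|\le d\sup|f|$ for a trigonometric polynomial $f$ of degree $d$. For $Q\in\cP_d$, $z\in\mathbb C$ and $\tau\ge0$,
\begin{equation}\label{eq:ellipse}
 |z|+|1-z|\le\cosh\tau\quad\Longrightarrow\quad|Q(z)|\le e^{d\tau}\|Q\| .
\end{equation}
Let $E_d(f)=\min_{Q\in\cP_d}\|f-Q\|$. If $f\in C[0,1]$ and $f^{(\ell-1)}$ is locally absolutely continuous on $(0,1)$, then \cite[Thms.~2.1.1 and 7.2.1]{DT}
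\begin{equation}\label{eq:jackson}
 E_d(f)\le C_\ell\,d^{-\ell}\operatorname*{ess\,sup}_{0<p<1}\,(p(1-p))^{\ell/2}|f^{(\ell)}(p)|\qquad(d>\ell).
\end{equation}

For $H(p)=\sum_ja_jp^j\in\cP_n$, put $\hat H(m)=\sum_ja_j(m)_j/(n)_j$. Then $\E\hat H(N_i)=H(p_i)$, and every function on $\{0,\dots,n\}$ equals $\hat H$ for exactly one $H\in\cP_n$. Define
\begin{equation}\label{eq:V}
 V_n[H](p)=\sum_{r=1}^n\frac{(p(1-p))^r}{r!\,(n)_r}\,H^{(r)}(p)^2 .
\end{equation}

\begin{lemma}\label{lem:var}
If $N\sim\Mul(n,P)$ and $H_1,\dots,H_k\in\cP_n$, then
\[
 \Var\hat H_i(N_i)=V_n[H_i](p_i),\qquad
 \Var\sum_i\hat H_i(N_i)\le2\sum_i\Var\hat H_i(N_i).
\]
\end{lemma}
The Appendix derives this from Hoeffding's decomposition \cite{Hoe}.

\section{Main Results}

Let $w(p)=p+1/k$, and define
\begin{equation}\label{eq:K}
 K(n,k;\phi)=\inf_{c\in\R,\ H\in\cP_n}\left\{
 \sup_{0\le p\le1}\left(\frac{\phi(p)-cp-H(p)}{w(p)}\right)^2
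 +\sup_{0\le p\le1}\frac{V_n[H](p)}{w(p)}\right\}.
\end{equation}
This is a convex problem in $n+2$ real variables. The alphabet size enters only through the weight.

\begin{theorem}\label{thm:char}
There is an absolute constant $C$ such that, for every bounded $\phi:[0,1]\to\R$, every $n\ge1$ and every $k\ge3$,
\[
 C^{-1}K(n,k;\phi)\le R^*(n,k;\phi)\le4K(n,k;\phi).
\]
\end{theorem}

The restriction $k\ge3$ is natural, since for $k=2$ the functional depends only on $\phi(p)+\phi(1-p)$. The next theorem needs neither this restriction nor symmetry.

\begin{theorem}\label{thm:add}
There is an absolute constant $C$ such that, for all $n,k\ge1$ and all bounded $\phi_1,\dots,\phi_k$, the functional $\theta(P)=\sum_i\phi_i(p_i)$ satisfies
\[
 R^*\le\inf_{g_1,\dots,g_k}\sup_{P\in\cM_k}\E\Bigl(\sum_ig_i(N_i)-\theta(P)\Bigr)^2\le CR^* .
\]
\end{theorem}

To state the explicit rates, put $\kappa=k\wedge n$, $M=n\ln\kappa$, and
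\[
 (A_\alpha,\Omega_\alpha)=\begin{cases}
 \bigl(k(k+M)^{-\alpha},\ k^{1-\alpha}\bigr),&0<\alpha<1,\\
 \bigl(\ln(1+k/M),\ \ln k\bigr),&\alpha=1,\\
 \bigl((k\wedge M)M^{-\alpha},\ 1\bigr),&1<\alpha<3/2.
 \end{cases}
\]

\begin{theorem}\label{thm:rates}
If $\phi$ has a singularity of order $\alpha\in(0,3/2)$, then for all $n\ge2$ and $k\ge3$,
\[
 R^*(n,k;\phi)\asymp A_\alpha^2+\frac{\Omega_\alpha^2}{n},
\]
with constants depending only on $\phi$.
\end{theorem}

For $\alpha\le1/2$ and $3\le k\le n$, the rate is $k^2/(n\ln k)^{2\alpha}$. This covers the small alphabets left open in \cite{FS}. For $3/2\le\alpha\le2$, the rate $1/n$ is given in \cite{FS}, and we do not revisit it.

\begin{remark}
Theorem~\ref{thm:rates} disagrees with \cite{FS} in two ranges.

For $\alpha\le1/2$, the rate $k^2/(n\ln n)^{2\alpha}$ is stated there down to $k\asymp\ln^4n$. At that size the true risk is larger by a factor of order $(\ln n/\ln\ln n)^{2\alpha}$. The discrepancy comes from the variance bound for the polynomial estimator in \cite{FS}. Rescaling to $[0,\Delta]$ multiplies the $m$th coefficient by $\Delta^{-m}$, whereas the proof uses $\Delta^m$.

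For $1<\alpha<3/2$, the term $k^2/(n\ln n)^{2\alpha}$ is stated whenever $n\gtrsim k^{1/\alpha}/\ln k$, with inconsistency otherwise. In fact the rate stops growing at $k\asymp n\ln n$. This agrees with the upper bound of \cite{JVHW} for power sums, which does not depend on $k$.
\end{remark}

\section{Estimators}\label{sec:est}

A pair $(c,H)$ in \eqref{eq:K} defines the estimator
\begin{equation}\label{eq:est}
 \hat\theta=c+\sum_{i=1}^k\hat H(N_i).
\end{equation}
The linear part of $\phi$ needs no estimation because $\sum_icp_i=c$. For Theorem~\ref{thm:char} we take a near minimizer of \eqref{eq:K}.

For Theorem~\ref{thm:rates} there is an explicit choice. Let $Q_d\in\cP_d$ attain $E_d(\phi)$, and let $c$ be the slope of $Q_1$. For $d=2,4,8,\dots$, put
\[
 \psi_d(p)=(Q_d-Q_{d/2})(p)-(Q_d-Q_{d/2})(0).
\]
All sums over $d$ run over these powers of two. We have $\phi(p)=\phi(0)+cp+\sum_d\psi_d(p)$, and we take
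\begin{equation}\label{eq:H}
 H=\phi(0)+\sum_{d^2\le M/42}\psi_d\ \in\cP_n .
\end{equation}
The estimator thus uses one polynomial of degree about $\sqrt M$ on all of $[0,1]$, without sample splitting. Global approximation at this scale appears in work on binomial mixtures \cite{VKVK}. A global Chebyshev approximation is also used for von Neumann entropy in \cite{CGW}.

\section{Consequences of a Risk Bound}\label{sec:cons}

We assume no regularity of the functions $\phi_i$, but the existence of a good estimator forces some. In this section and in Section~\ref{sec:lowergen}, let $k\ge3$ and $\theta(P)=\sum_i\phi_i(p_i)$ with bounded $\phi_i$. After subtracting constants, $\phi_i(0)=0$. Fix $\rho>\sqrt{R^*}$ and an estimator $T$ whose risk is at most $\rho^2$ on $\cM_k$.

\subsection{Hellinger Continuity of the Functional}

Let $h(P,Q)$ be the Euclidean distance between $\sqrt P$ and $\sqrt Q$. For numbers $p,q\in[0,1]$, let $h(p,q)$ be this distance for the vectors $(p,1-p)$ and $(q,1-q)$.

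\begin{lemma}\label{lem:two}
For $P,Q\in\cM_k$, we have $|\theta(P)-\theta(Q)|\le\rho\,(2+\pi\sqrt n\,h(P,Q))$. In particular, $R^*\gtrsim(\osc\theta)^2/n$.
\end{lemma}
\begin{proof}
This is the Cram\'er--Rao argument. Let $u(t)$ run at unit speed along the great circle arc from $\sqrt P$ to $\sqrt Q$, whose length is at most $\pi h(P,Q)/2$. Put $P_t=(u_i(t)^2)_i$ and $\Psi=u(t)^{\otimes n}$. Then $\langle\Psi,\Psi'\rangle=0$ and $\langle\Psi',\Psi'\rangle=n$. Viewing $T$ as a function on $[k]^n$, we get
\[
 \Bigl|\frac{d}{dt}\E_{P_t}T\Bigr|=2\bigl|\langle(T-\theta(P_t))\Psi,\Psi'\rangle\bigr|\le2\rho\sqrt n .
\]
Integrate, and note that the bias at each endpoint is at most $\rho$.
\end{proof}

\subsection{Hellinger Continuity of Each Summand}

\begin{lemma}\label{lem:norm}
There is $c\in\R$ such that, after $cp$ is subtracted from every $\phi_i(p)$,
\begin{equation}\label{eq:mod}
 |\phi_i(p)-\phi_i(q)|\lesssim\rho\,(1+\sqrt n\,h(p,q))\qquad(i\in[k],\ p,q\in[0,1]).
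\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=1/(4\sqrt n)$ and $D_i(x,t)=\phi_i(x+t)-\phi_i(x)$. Call $(x,t)$ \emph{short} if $0\le t\le\tau$ and $\sqrt{x+t}-\sqrt x\le\tau$. The second condition follows from the first when $x\ge1/4$. Suppose that $i\ne j$, that $(x,t)$ and $(y,t)$ are short, and that $x+y+t\le1$. Compare $(p_i,p_j)=(x+t,y)$ with $(x,y+t)$, placing the remaining mass on a third symbol. Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:transfer}
 |D_i(x,t)-D_j(y,t)|\le4\rho .
\end{equation}

Let $f(t)=D_1(1/4,t)$, and choose $c$ so that $f(\tau)=0$. This does not affect \eqref{eq:transfer}. Comparing both $D_1(1/4+s,t)$ and $D_1(1/4,t)$ with $D_2(1/4,t)$ gives
\[
 |f(s+t)-f(s)-f(t)|\le8\rho\qquad(s,t\ge0,\ s+t\le\tau).
\]
We now use Hyers' doubling argument \cite{Hyers}. Let $F=\sup_{[0,\tau]}|f|$, which is finite. For $t\le\tau/2$ we have $|f(t)|\le F/2+4\rho$. For $t>\tau/2$ we have $|f(t)|\le|f(\tau-t)|+8\rho\le F/2+12\rho$. Hence $F\le24\rho$. By \eqref{eq:transfer}, $|D_j(1/4,t)|\le28\rho$ for all $j$ and $t\le\tau$. A second application gives $|D_i(x,t)|\le32\rho$ for all $i$ and all short $(x,t)$ with $x+t\le3/4$.

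Let $p<q$ satisfy $\arcsin\sqrt q-\arcsin\sqrt p\le\tau$, and put $t=q-p$. Both $(p,t)$ and $(1-q,t)$ are short. If $q\le3/4$, then $|D_i(p,t)|\le32\rho$. Otherwise $1-p<1/2$, and \eqref{eq:transfer} with $y=1-q$ gives $|D_i(p,t)|\le36\rho$. Any two points $p,q$ are joined by at most $1+\pi h(p,q)/(2\tau)$ such steps.
\end{proof}

We subtract the same $c$ from $T$, which preserves its risk, and assume \eqref{eq:mod} from now on.

\begin{lemma}\label{lem:plug}
Let $Z\sim\Bin(n,p)$ and $\varepsilon=\phi_i(Z/n)-\phi_i(p)$. Then
\[
 \E\varepsilon^2\lesssim\rho^2,\qquad\E[Z\varepsilon^2]\lesssim np\rho^2 .
\]
The same bounds hold for $p\le1/2$, $Z\sim\Poi(np)$ and $\varepsilon=\phi_i((Z/n)\wedge\frac12)-\phi_i(p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:mod}, $\varepsilon^2\lesssim\rho^2W(Z)$, where
\[
 W(z)=1+(\sqrt z-\sqrt{np})^2+(\sqrt{n-z}-\sqrt{n-np})^2 .
\]
In the Poisson case the last term is omitted, because $h(p,q)\le\sqrt2\,|\sqrt p-\sqrt q|$ on $[0,1/2]$. A nonnegative variable $Y$ with $\Var Y\le\E Y$ satisfies $\E(\sqrt Y-\sqrt{\E Y})^2\le1$. Thus $\E W(Z)\le3$. Moreover, $\E[ZW(Z)]=np\,\E W(Z')$, where $Z'-1$ has law $\Bin(n-1,p)$ or $\Poi(np)$, respectively. There is a coupling with $|Z'-Z|\le1$, and under it $W(Z')\lesssim W(Z)$.
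\end{proof}

\section{Upper Bound Analysis}

\subsection{Analysis for Arbitrary Functions}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:char}]
We have $\sum_iw(p_i)=2$ on $\cM_k$. Hence the squared bias of \eqref{eq:est} is at most four times the first supremum in \eqref{eq:K}. By Lemma~\ref{lem:var}, its variance is at most four times the second.
\end{proof}

\subsection{Analysis for a Singularity of Order $\alpha$}

\begin{lemma}\label{lem:polyvar}
Let $1\le d\le n$ and $Q\in\cP_d$. The $r$th term of $V_n[Q](p)$ in \eqref{eq:V} is at most
\[
 \|Q\|^2\,(1\wedge d^2p)\,\frac{(21d^2/n)^r}{r!} .
\]
\end{lemma}
\begin{proof}
We may assume $\|Q\|=1$ and $0<p<1$. Put $q=1-p$. For complex $z$,
\[
 |z|+|1-z|\le\frac{|z|^2+p^2}{2p}+\frac{|1-z|^2+q^2}{2q}=1+\frac{|z-p|^2}{2pq}.
\]
On the circle $|z-p|=(r/d)\sqrt{pq}$, this is at most $\cosh(r/d)$. By \eqref{eq:ellipse}, $|Q(z)|\le e^r$ there. Cauchy's estimate gives
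\[
 (pq)^{r/2}|Q^{(r)}(p)|\le r!\,(ed/r)^r\le(ed)^r .
\]
Applying this bound with $r-1$ to $Q'$, whose norm is at most $2d^2$, also bounds the left side by $d\sqrt p\,(ed)^r$. To finish, use $(n)_r\ge(n/e)^r$ and $e^3<21$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rates}]
Use \eqref{eq:est} and \eqref{eq:H}. Lemma~\ref{lem:approxup} below gives $\|\psi_d\|\lesssim d^{-2\alpha}$. Since $\psi_d(0)=0$, Markov's inequality gives $|\psi_d(p)|\lesssim d^{-2\alpha}(1\wedge d^2p)$. Also $\sum_i(1\wedge d^2p_i)\le k\wedge d^2$. Splitting the following sum at $d^2=k$, we obtain
\[
 |\E\hat\theta-\theta(P)|\lesssim\sum_{d^2>M/42}d^{-2\alpha}(k\wedge d^2)\lesssim A_\alpha .
\]

By Lemmas~\ref{lem:var} and \ref{lem:polyvar}, the standard deviation $s_d$ of $\sum_i\hat\psi_d(N_i)$ satisfies
\[
 s_d\lesssim d^{-2\alpha}(\sqrt k\wedge d)\,(e^{21d^2/n}-1)^{1/2}.
\]
We add these by Minkowski's inequality. In all three cases $\kappa M^{-\alpha}\lesssim A_\alpha$. Since $k\wedge M\lesssim\kappa\ln\kappa$,
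\[
 \sum_{n<d^2\le M/42}s_d\lesssim n^{-\alpha}\kappa^{3/4}\sqrt{\ln\kappa}\lesssim\kappa M^{-\alpha}\lesssim A_\alpha .
\]
The terms with $d^2\le n$ contribute at most a constant times
\[
 n^{-1/2}\sum_{d^2\le n}d^{1-2\alpha}(\sqrt k\wedge d).
\]
For $\alpha>1/2$ this is $\lesssim\Omega_\alpha/\sqrt n$. For $\alpha<1/2$ it is $\lesssim\sqrt\kappa\,n^{-\alpha}\lesssim A_\alpha$.

For $\alpha=1/2$ we treat these terms together. Let $H_0=\sum_{d^2\le n\wedge(M/42)}\psi_d$. Since $\Omega_{1/2}^2=k$, it suffices to prove $\|V_n[H_0]\|\lesssim1/n$. By Lemma~\ref{lem:polyvar} and the triangle inequality in $\ell_2$, the terms with $r\ge2$ in \eqref{eq:V} sum to $\lesssim(\sum_{d^2\le n}d/n)^2\lesssim1/n$.

The term with $r=1$ equals $f_0'(t)^2/(4n)$, where $p=\sin^2t$ and $f_0(t)=H_0(\sin^2t)$. The function $f(t)=\sum_d\psi_d(\sin^2t)$ is Lipschitz, because $|\phi'(p)|\lesssim p^{-1/2}$. Put $\tau=n^{-1/2}$. We have $\sup|f-f_0|\lesssim\tau$, and Bernstein's inequality gives $\sup|f_0''|\lesssim\sum_{d^2\le n}d\lesssim1/\tau$. Therefore
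\[
 |f_0'(t)|\le\tau^{-1}|f_0(t+\tau)-f_0(t)|+\tau\sup|f_0''|\lesssim1 .\qedhere
\]
\end{proof}

\section{Lower Bound Analysis}

\subsection{Analysis for Theorems~\ref{thm:char} and \ref{thm:add}}\label{sec:lowergen}

We keep the setting of Section~\ref{sec:cons} and build an additive estimator from $T$ in three steps. We first pass to Poisson counts and remove the constraint $|p|=1$, so that product priors can be used. We then project onto additive estimators. Finally, we return to $n$ samples. The formula $\theta(p)=\sum_i\phi_i(p_i)$ is used for all $p\in[0,1]^k$.

\subsubsection{Removing the constraint}
We begin with a block of symbols whose total count is small.

\begin{lemma}\label{lem:block}
For each $I\subseteq[k-1]$ there is a function $T_I$ of the counts $\tilde N_I=(\tilde N_i)_{i\in I}$ such that, for all $p\in[0,1/2]^I$,
\[
 \E\Bigl[\Bigl(T_I(\tilde N_I)-\sum_{i\in I}\phi_i(p_i)\Bigr)^2\one\{|\tilde N_I|\le n/2\}\Bigr]\lesssim\rho^2 .
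\]
\end{lemma}
\begin{proof}
Take $T_\emptyset=0$, and let $I\ne\emptyset$. Given counts $x$ on $I$ with $|x|\le n$, form a histogram $\bar x$ by giving symbol $k$ the count $n-|x|$ and the remaining symbols the count zero. Define
\[
 T_I(x)=T(\bar x)-\phi_k(1-|x|/n),
\]
and put $T_I(x)=0$ if $|x|>n$.

Write $p=sq$, where $s=|p|$ and $q$ is a probability vector on $I$. Let $F(u)=\sum_{i\in I}\phi_i(uq_i)$ for $0\le u\le1\vee s$. For $u\le1$, let $P_u\in\cM_k$ equal $uq$ on $I$ and have mass $1-u$ at $k$. Then $\theta(P_u)=F(u)+\phi_k(1-u)$ and $h(P_u,P_v)=h(u,v)$. Lemmas~\ref{lem:two}--\ref{lem:plug} give
\begin{equation}\label{eq:F}
 \E_{P_u}(T_I(N_I)-F(u))^2\lesssim\rho^2,\qquad
 |F(u)-F(v)|\lesssim\rho\,(1+\sqrt n\,h(u,v))\qquad(u,v\le1).
\end{equation}

We claim that
\begin{equation}\label{eq:Fs}
 |F(u)-F(s)|\lesssim\rho\,\bigl(1+n(\sqrt u-\sqrt s)^2\bigr)\qquad(u\le1/2).
\end{equation}
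For $s\le1$, this follows from \eqref{eq:F}, since $h(u,s)\lesssim|\sqrt u-\sqrt s|$ when $u\le1/2$. Taking $v=0$ in \eqref{eq:F} shows that any set of symbols in $[k-1]$ with total mass at most one contributes $O(\rho\sqrt n)$ to the functional. If $s>1$, split $I$ into at most $1+2s$ such sets. Then $|F(u)|+|F(s)|\lesssim\rho\sqrt n\,s$, and \eqref{eq:Fs} follows from $(\sqrt s-\sqrt u)^2\gtrsim s$.

Given that the total count in $I$ is $m$, the counts in $I$ have law $\Mul(m,q)$, both in the Poisson model and under $P_u$. Group the values $m\le n/2$ according to $j=\lfloor\sqrt m\rfloor$ and apply Lemma~\ref{lem:pmf}(b). The expectation in the statement is at most a constant times
\[
 \sum_{j^2\le n/2}e^{-(j-\sqrt{ns})^2/2}\,\E_{P_{j^2/n}}(T_I(N_I)-F(s))^2
 \lesssim\rho^2\sum_{j\ge0}e^{-(j-\sqrt{ns})^2/2}\bigl(1+(j-\sqrt{ns})^2\bigr)^2\lesssim\rho^2,
\]
by \eqref{eq:F} and \eqref{eq:Fs}.
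\end{proof}

Next we cut the alphabet into such blocks. The cuts must depend on the data, and random thresholds limit the effect of this selection. Put $Y_i=\tilde N_i\wedge n$.

\begin{lemma}\label{lem:ext}
There is a function $\tilde T$ on $\{0,\dots,n\}^k$ such that, for all $p\in[0,1/2]^k$,
\[
 \E(\tilde T(Y)-\theta(p))^2\lesssim\rho^2(1+|p|)^5 .
\]
\end{lemma}
\begin{proof}
We scan the alphabet in rounds, starting at symbol $1$. A round that starts at $a$ draws a fresh $U$, uniform on $[n/4,n/2]$. It stops at the first $j\in\{a,\dots,k-1\}$ with $\tilde N_a+\dots+\tilde N_j>U$, or at $j=k$ if there is none. With $I=\{a,\dots,j-1\}$, it outputs
\[
 T_I(\tilde N_I)+\phi_j\bigl((\tilde N_j/n)\wedge\tfrac12\bigr)
\]
as an estimate of $\sum_{i=a}^j\phi_i(p_i)$. If $j<k$, the next round starts at $j+1$. The estimate of $\theta(p)$ is the sum of the outputs. Since $U\le n/2$, truncating the counts at $n$ changes neither the stops nor the outputs.

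Consider a round with a fixed start $a$. Given the counts, it stops at $j<k$ only if $|\tilde N_I|\le U<|\tilde N_I|+\tilde N_j$. This has conditional probability at most
\[
 (4\tilde N_j/n)\,\one\{|\tilde N_I|\le n/2\}.
\]
The count $\tilde N_j$ is independent of $\tilde N_I$. By Lemma~\ref{lem:block} and the second bound in Lemma~\ref{lem:plug}, this event contributes $O(p_j\rho^2)$ to the mean squared error of the round. Stopping at $k$ also implies $|\tilde N_I|\le n/2$, so it contributes $O(\rho^2)$. The mean squared error of the round is thus $O(\rho^2(1+|p|))$.

Let $J$ be the number of rounds. Let $\xi_m$ be the error of round $m$, with $\xi_m=0$ for $m>J$. The event that round $m$ starts at $a$ depends only on $\tilde N_1,\dots,\tilde N_{a-1}$ and the earlier thresholds. It is independent of everything used in that round. Hence
\[
 \E\xi_m^2\lesssim\rho^2(1+|p|)\,\Prob(J\ge m).
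\]
Every round except the last uses a total count greater than $n/4$. So $J\le1+4|\tilde N|/n$, which gives $\E J^4\lesssim(1+|p|)^4$. It follows that $(\E\xi_m^2)^{1/2}\lesssim\rho\,(1+|p|)^{5/2}m^{-2}$. Sum over $m$ by Minkowski's inequality. Finally, let $\tilde T$ be the average of the estimate over the thresholds. Averaging does not increase the risk.
\end{proof}

\subsubsection{Projection onto additive estimators}
The following lemma is the main step, and it holds in any product experiment. Let $Y_1,\dots,Y_k$ be independent and take finitely many values, with the law of $Y_i$ depending only on a parameter $p_i$. Let $\cD$ be any nonempty set of parameter vectors. Call a product prior \emph{compatible} with $\cD$ if its marginals are those of a finitely supported probability measure on $\cD$. For $g=(g_1,\dots,g_k)$, put
\[
 B_g(p)=\sum_i\bigl(\E_{p_i}g_i(Y_i)-\phi_i(p_i)\bigr),\qquad
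 S_g(p)=\sum_i\Var_{p_i}g_i(Y_i).
\]

\begin{lemma}\label{lem:proj}
Let $\sigma>0$. Suppose that $\E(\tilde T(Y)-\theta(p))^2\le\sigma^2$ whenever $p$ is drawn from a compatible prior. Then there is $g$ with
\[
 \sigma\osc_{\cD}B_g+\sup_{\cD}S_g\le6\sigma^2 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the compact convex set of all $g$ with $\max_{i,y}|g_i(y)|\le\max|\tilde T|$. For $z=(p^0,p^1,p^2)\in\cD^3$, define
\[
 \Phi(g,z)=\sigma\bigl(B_g(p^1)-B_g(p^0)\bigr)+S_g(p^2).
\]
This is convex and continuous in $g$. We first show that, for every finitely supported probability measure $\mu$ on $\cD^3$, some $g\in\mathcal G$ has $\int\Phi(g,z)\,d\mu\le6\sigma^2$.

Let $\nu_i^a$ be the law of $p_i^a$ under $\mu$. For $0\le t\le1$, the product of the measures
\[
 \pi_{i,t}=\tfrac12\bigl((1-t)\nu_i^0+t\nu_i^1+\nu_i^2\bigr)
\]
is compatible. Write $\E_t$ for expectation under this prior, and put $Z=\tilde T(Y)-\theta(p)$. The function $\beta(t)=\E_tZ$ is a polynomial with $|\beta|\le\sigma$ on $[0,1]$. By the mean value theorem, there is $t\in(0,1)$ with $\beta'(t)\le2\sigma$. For this $t$, set
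\[
 g_i(y)=\E_t\,\tilde T(Y_1,\dots,Y_{i-1},y,Y_{i+1},\dots,Y_k).
\]
Then $g\in\mathcal G$. Each $\nu_i^1-\nu_i^0$ has total mass zero, so the product rule gives
\begin{equation}\label{eq:deriv}
 \int\bigl(B_g(p^1)-B_g(p^0)\bigr)d\mu
 =\sum_i\int\bigl(\E_xg_i(Y_i)-\phi_i(x)\bigr)\,d(\nu_i^1-\nu_i^0)(x)
 =2\beta'(t)\le4\sigma .
\end{equation}

Under $\E_t$ the pairs $(p_i,Y_i)$ are independent. The variables $Z_i=\E_t[Z\mid p_i,Y_i]-\E_tZ$ are therefore projections of $Z$ onto mutually orthogonal subspaces. Each $Z_i$ equals $g_i(Y_i)-\phi_i(p_i)$ plus a constant. Bessel's inequality, followed by conditioning on $p_i$, gives
\begin{equation}\label{eq:bessel}
 \sigma^2\ge\sum_i\E_tZ_i^2\ge\sum_i\int\Var_xg_i(Y_i)\,d\pi_{i,t}(x)\ge\frac12\int S_g(p^2)\,d\mu .
\end{equation}
Together, \eqref{eq:deriv} and \eqref{eq:bessel} give $\int\Phi(g,z)\,d\mu\le6\sigma^2$.

For a finite set $\mathcal F\subseteq\cD^3$, the minimax theorem for convex--concave functions on compact convex sets now yields $\min_{g\in\mathcal G}\max_{z\in\mathcal F}\Phi(g,z)\le6\sigma^2$. Thus the closed sets $\{g\in\mathcal G:\Phi(g,z)\le6\sigma^2\}$ have the finite intersection property. Any $g$ common to all of them proves the lemma.
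\end{proof}

\begin{remark}
If $\cD$ is a product set, compatible priors are supported on $\cD$. Centering the bias in Lemma~\ref{lem:proj} then shows that additive estimators are minimax within a factor of $9$.
\end{remark}

\subsubsection{Return to $n$ samples}

\begin{lemma}\label{lem:return}
There are $H_1,\dots,H_k\in\cP_n$ such that, for all $p\in[0,1]^k$ with $|p|\le1$,
\begin{equation}\label{eq:sums}
 \sum_i|H_i(p_i)-\phi_i(p_i)|\lesssim\rho,\qquad\sum_iV_n[H_i](p_i)\lesssim\rho^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cD=\{p\in[0,1/2]^k:|p|\le1\}$. A compatible prior has $\E|p|\le1$, so
\[
 \E e^{|p|}\le\prod_i\bigl(1+(e-1)\E p_i\bigr)\le e^{e-1}.
\]
By Lemma~\ref{lem:ext}, Lemma~\ref{lem:proj} applies with $\sigma$ an absolute multiple of $\rho$. Shift the resulting functions so that $g_i(0)=0$. For $x\le1/2$, let $b_i(x)=\E_xg_i(Y_i)-\phi_i(x)$ and $v_i(x)=\Var_xg_i(Y_i)$. Then $b_i(0)=0$.

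Given $p\in\cD$, let $p^+$ keep the coordinates with $b_i(p_i)>0$ and set the others to zero. Let $p^-=p-p^+$. Both vectors lie in $\cD$, so
\begin{equation}\label{eq:poisums}
 \sum_i|b_i(p_i)|=B_g(p^+)-B_g(p^-)\lesssim\rho,\qquad\sum_iv_i(p_i)\lesssim\rho^2 .
\end{equation}
In particular, $|b_i|\lesssim\rho$ and $v_i\lesssim\rho^2$ on $[0,1/2]$. Define $H_i$ by
\[
 \hat H_i(m)=\begin{cases}g_i(m),&m\le n/2,\\ \phi_i(m/n),&m>n/2.\end{cases}
\]
We drop the index $i$ and let $Z\sim\Bin(n,x)$.

\emph{Case $x\le1/2$.} Put $G=\E_xg(Y)$. By Lemma~\ref{lem:pmf}(a), the law of $Z$ has density at most $1/(1-x)\le2$ with respect to the law of $Y$. Their $\chi^2$ divergence is therefore at most $1/(1-x)-1\le2x$. Hence
\[
 \E(g(Z)-G)^2\le2v(x),\qquad|\E g(Z)-G|\le\sqrt{2xv(x)} .
\]
With $\zeta=\one\{Z>n/2\}$ and $\varepsilon=\phi(Z/n)-\phi(x)$, we have
\[
 \hat H(Z)-G=(g(Z)-G)-\zeta\,(g(Z)-G)+\zeta\,(\varepsilon-b(x)).
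\]
Since $\zeta\le2Z/n$, we have $\E\zeta\le2x$, and Lemma~\ref{lem:plug} gives $\E[\zeta(\varepsilon-b(x))^2]\lesssim x\rho^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
 |H(x)-\phi(x)|\lesssim|b(x)|+\sqrt{xv(x)}+x\rho,\qquad V_n[H](x)\lesssim v(x)+x\rho^2 .
\end{equation}

\emph{Case $x>1/2$.} The difference $\hat H(m)-\phi(m/n)$ vanishes for $m>n/2$. For $m\le n/2$ we have $\Bin_{n,x}(m)\le\Bin_{n,1/2}(m)$. So $\E(\hat H(Z)-\phi(Z/n))^2$ is at most its value at $x=1/2$, which is $O(\rho^2)$ by \eqref{eq:small} and Lemma~\ref{lem:plug}. Another use of Lemma~\ref{lem:plug} gives $|H(x)-\phi(x)|\lesssim\rho$ and $V_n[H](x)\lesssim\rho^2$.

If $|p|\le1$, at most one coordinate exceeds $1/2$. Sum \eqref{eq:small} over the others, using \eqref{eq:poisums} and $\sum\sqrt{p_iv_i(p_i)}\le(\sum v_i(p_i))^{1/2}$. This proves \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
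For $k\le2$, every estimator is a function of $N_1$ and hence additive. For $k\ge3$, Lemmas~\ref{lem:var} and \ref{lem:return} show that $\sum_i\hat H_i(N_i)$ has risk $O(\rho^2)$. Undoing the normalizations of Section~\ref{sec:cons} only adds a constant to the estimator. Let $\rho\downarrow\sqrt{R^*}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:char}]
The normalized functions are all equal to $\bar\phi(x)=\phi(x)-\phi(0)-cx$. Let $\bar H=k^{-1}\sum_iH_i$. Fix $x\in[0,1]$ and put $m=k\wedge\lfloor1/x\rfloor$, with $m=k$ if $x=0$. Then $1/m\le2w(x)$. Apply \eqref{eq:sums} to a vector with $m$ coordinates equal to $x$ and the others zero, and average over the choice of these coordinates. By convexity,
\[
 m\,|\bar H(x)-\bar\phi(x)|\lesssim\rho,\qquad m\,V_n[\bar H](x)\lesssim\rho^2 .
\]
The pair $(c,\phi(0)+\bar H)$ thus shows that $K(n,k;\phi)\lesssim\rho^2$. Let $\rho\downarrow\sqrt{R^*}$.
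\end{proof}

\subsection{Analysis for Theorem~\ref{thm:rates}}

Theorem~\ref{thm:char} implies a polynomial approximation lower bound of the kind used in \cite{WY,JVHW,FS}, with no remainder term and no side condition. For $n\ge2$ and $k\ge3$, define
\begin{equation}\label{eq:E}
 L=\lceil\log_2\kappa\rceil,\qquad\Delta=\frac{L}{100n},\qquad
 \cE=\min_{Q\in\cP_L}\sup_{0\le p\le\Delta}\frac{|\phi(p)-Q(p)|}{w(p)} .
\end{equation}

\begin{lemma}\label{lem:polylow}
For every bounded $\phi$, we have $R^*(n,k;\phi)\gtrsim\cE^2$.
\end{lemma}
\begin{proof}
Let $(c,H)$ have objective value $\sigma^2$ in \eqref{eq:K}, with $\sigma\ge0$. By Theorem~\ref{thm:char}, it suffices to show $\cE\lesssim\sigma$. Since $\Delta\le1/100$, we have $V_n[H](\Delta)\le\sigma^2$. For $r>L$, the numbers $t_r=|H^{(r)}(\Delta)|\Delta^r/r!$ therefore satisfy
\[
 t_r^2\le\sigma^2\frac{(n)_r\Delta^r}{r!\,(1-\Delta)^r}\le\sigma^2\Bigl(\frac{2en\Delta}{r}\Bigr)^r\le\sigma^216^{-r}.
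\]
Let $W$ be $H$ minus its Taylor polynomial of degree $L$ at $\Delta$. On $[0,\Delta]$, both $|W|$ and $\Delta|W'|$ are at most $\sum_{r>L}rt_r\le\sigma2^{-L}\le\sigma/\kappa$. If $\kappa=k$, this gives $|W(p)-W(0)|\le2\sigma/k$. If $\kappa=n$, it gives $|W(p)-W(0)|\le100\sigma p$. In both cases the polynomial $Q=cp+H-W+W(0)\in\cP_L$ satisfies $|\phi-Q|\le101\sigma w$ on $[0,\Delta]$.
\end{proof}

Now let $\phi$ have a singularity of order $\alpha$. Then $|\phi''(p)|\lesssim p^{\alpha-2}$ on $(0,1)$; for $\ell=3$ this follows by integration. Fix $p_0\in(0,1/2]$ such that $\phi''$ has constant sign and $|\phi''(p)|\gtrsim p^{\alpha-2}$ on $(0,p_0]$. We will use the identity
\begin{equation}\label{eq:green}
 f(x)-(1-x)f(0)-xf(1)=-\int_0^1(x\wedge s)\bigl(1-(x\vee s)\bigr)f''(s)\,ds\qquad(0\le x\le1),
\end{equation}
valid for $f\in C[0,1]\cap C^2(0,1)$ with $\int_0^1s|f''(s)|\,ds<\infty$.

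\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rates}]
Lemma~\ref{lem:polylow} and Lemma~\ref{lem:approxlow} below give $R^*\gtrsim A_\alpha^2$. By Lemma~\ref{lem:two}, it remains to show $\osc\theta\gtrsim\Omega_\alpha$.

With $t=p_0/2$, the values of $\theta$ at $(t,t,1-2t,0,\dots)$ and $(2t,0,1-2t,0,\dots)$ differ by a nonzero constant. This suffices if $\alpha>1$ or if $k$ is bounded. Otherwise, compare the uniform distribution with a point mass. The difference is $k$ times the left side of \eqref{eq:green} for $f=\phi$ and $x=1/k$. For large $k$, its absolute value is at least
\[
 \frac12\int_{1/k}^{p_0}|\phi''(s)|\,ds-\int_{p_0}^1|\phi''(s)|\,ds\gtrsim\Omega_\alpha .\qedhere
\]
\end{proof}

\section{Analysis of the Polynomial Approximation Errors}

Throughout this section, $\phi$ has a singularity of order $\alpha$.

\begin{lemma}\label{lem:approxup}
$E_d(\phi)\lesssim d^{-2\alpha}$ for all $d\ge1$.
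\end{lemma}
\begin{proof}
We may assume $d>\ell$. Put $\delta=d^{-2}$. Let $f$ equal $\phi$ on $[\delta,1]$. On $[0,\delta]$, let $f$ be the Taylor polynomial of $\phi$ of degree $\ell-1$ at $\delta$. Then
\[
 \|\phi-f\|\le\int_0^\delta s^{\ell-1}|\phi^{(\ell)}(s)|\,ds\lesssim\delta^\alpha .
\]
Since $\ell\ge2\alpha$, inequality \eqref{eq:jackson} gives $E_d(f)\lesssim d^{-\ell}\delta^{\alpha-\ell/2}=\delta^\alpha$.
\end{proof}

The lower bound uses a weighted form of Markov's inequality, proved in the Appendix.

\begin{lemma}\label{lem:markov}
If $L\ge1$, $q\in\cP_L$ and $|q(x)|\le(1+x)^2$ on $[0,L^2]$, then $|q''|$ is bounded on $[0,1]$ by an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:approxlow}
The error in \eqref{eq:E} satisfies $\cE\gtrsim A_\alpha$.
\end{lemma}
\begin{proof}
Let $c_0=p_0\wedge(1/300)$ and $0<\delta\le c_0/M$. Since $M>1$ and $L\le3\ln\kappa$, we have $\delta\le p_0$ and $L^2\delta\le\Delta$. On $[0,L^2]$, define
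\[
 f(x)=\delta^{-\alpha}\bigl(\phi(\delta x)-(1-x)\phi(0)-x\phi(\delta)\bigr).
\]
Then $f(0)=f(1)=0$ and $|f''(x)|\lesssim x^{\alpha-2}$. On $(0,1]$, the function $f''$ has constant sign and $|f''(x)|\gtrsim x^{\alpha-2}$. By \eqref{eq:green}, $|f|\lesssim1$ on $[0,1]$. Since $|f''|\lesssim1$ on $[1/2,L^2]$, it follows that $|f(x)|\lesssim(1+x)^2$ on $[0,L^2]$.

Put $\eta=1/(k\delta)$ and $\epsilon=\cE\delta^{-\alpha}(\delta+1/k)$. Rescaling the minimizer in \eqref{eq:E} gives $q\in\cP_L$ with
\begin{equation}\label{eq:fq}
 |f(x)-q(x)|\le\epsilon\,\frac{x+\eta}{1+\eta}\qquad(0\le x\le L^2).
\end{equation}
Lemma~\ref{lem:markov} gives $|q''|\lesssim1+\epsilon$ on $[0,1]$. Hence, for $0<t\le1/2$,
\[
 t^\alpha\lesssim|f(0)-2f(t)+f(2t)|\lesssim(1+\epsilon)t^2+\epsilon .
\]
As $\alpha<2$, a small fixed $t$ yields $\epsilon\gtrsim1$. In other words,
\[
 \cE\gtrsim\frac{\delta^\alpha}{\delta+1/k}.
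\]
Choose $\delta=c_0/(k+M)$ if $\alpha<1$, and $\delta=c_0/M$ if $\alpha\ge1$. This proves the lemma for $\alpha\ne1$. It also proves it for $\alpha=1$ and $\eta>1/4$, where $k/M$ is bounded.

Finally, let $\alpha=1$ and $\eta=M/(c_0k)\le1/4$, so that $\epsilon\asymp\cE$. By \eqref{eq:green},
\[
 |f(\eta)|\gtrsim\eta\int_\eta^1\frac{1-s}{s}\,ds\gtrsim\eta\ln(1/\eta).
\]
By \eqref{eq:fq}, we have $|q(0)|\le\epsilon\eta$, $|q(1)|\le\epsilon$ and $|f(\eta)-q(\eta)|\le2\epsilon\eta$. Applying \eqref{eq:green} to $q$ then gives $|f(\eta)|\lesssim(1+\epsilon)\eta\lesssim\epsilon\eta$. Hence $\cE\gtrsim\ln(1/\eta)\gtrsim\ln(1+k/M)$.
\end{proof}

\section{Conclusion}

Additive estimators attain the minimax risk of every bounded additive functional up to an absolute constant, at the same sample size. In the symmetric case the risk is given by the approximation problem \eqref{eq:K}, which we evaluated for singularities of order $\alpha\in(0,3/2)$. We have not optimized the absolute constant. Evaluating \eqref{eq:K} in closed form for other functions is a question in approximation theory. Functionals of two unknown distributions, such as divergences, are not treated here.

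\appendix[Proofs of the Helper Lemmas]

\begin{proof}[Proof of Lemma~\ref{lem:pmf}]
(a) We may assume $p>0$ and $m\le n$. The function $\psi(x)=\ln\frac{1-x/n}{1-p}$ is decreasing and vanishes at $np$. Its integral over $[0,np]$ is $-n\ln(1-p)-np$. Hence
\[
 \ln\frac{\Bin_{n,p}(m)}{\Poi_{np}(m)}=\sum_{i=0}^{m-1}\psi(i)-\int_0^{np}\psi(x)\,dx\le\psi(0)=-\ln(1-p).
\]

(b) The case $m=0$ is immediate. For $1\le m\le n/2$, Stirling's formula gives $\Poi_m(m)\asymp m^{-1/2}\asymp\Bin_{n,m/n}(m)$. From $y\le e^{2(\sqrt y-1)}$ and $|\sqrt m-j|\le1$,
\[
 \frac{\Poi_\lambda(m)}{\Poi_m(m)}=e^{m-\lambda}(\lambda/m)^m\le e^{-(\sqrt m-\sqrt\lambda)^2}\le e^{1-(j-\sqrt\lambda)^2/2}.
\]
Bounding the Kullback--Leibler divergence of two Bernoulli laws by their $\chi^2$ divergence gives
\[
 \ln\frac{\Bin_{n,m/n}(m)}{\Bin_{n,j^2/n}(m)}\le\frac{(m-j^2)^2}{j^2(1-j^2/n)}\le8 .
\]
These three estimates prove (b).
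\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
A symmetric function of $n$ binary variables is a symmetric multilinear polynomial in them. So there are coefficients $a_{i,r}$ with
\[
 \hat H_i(N_i)=\sum_{r=0}^na_{i,r}\sum_{A\subseteq[n],\ \#A=r}\ \prod_{j\in A}\bigl(\one\{X_j=i\}-p_i\bigr).
\]
Taking expectations when the indicators have mean $x$ gives $H_i(x)=\sum_r\binom nra_{i,r}(x-p_i)^r$. Thus $a_{i,r}=H_i^{(r)}(p_i)/(n)_r$. Under $P$, terms with different sets $A$ are orthogonal. This proves the first assertion, and it also gives
\[
 \Var\sum_i\hat H_i(N_i)=\sum_{r=1}^n\binom nr\Bigl(\sum_ia_{i,r}^2\,p_i^r(1-p_i)^r+\sum_{i\ne l}a_{i,r}a_{l,r}(-p_ip_l)^r\Bigr).
\]
The second inner sum is at most the first, because $|a_{i,r}a_{l,r}|\le(a_{i,r}^2+a_{l,r}^2)/2$ and $\sum_{l\ne i}p_l^r\le(1-p_i)^r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Write $x=L^2\sin^2t$ with $0\le t\le\pi/2$. The Fej\'er kernel
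\[
 F(x)=\frac{\sin^2(Lt)}{L^2\sin^2t}
\]
is a polynomial of degree $L-1$ in $x$. It satisfies $0\le F\le1\wedge(1/x)$ on $[0,L^2]$ and $F\ge4/\pi^2$ on $[0,1]$. The polynomials $qF^2$ and $F^2$ have degree at most $3L$ and are bounded by $4$ on $[0,L^2]$. By Markov's inequality, their first two derivatives are bounded there by absolute constants. The quotient rule for $q=(qF^2)/F^2$ on $[0,1]$ completes the proof.
\end{proof}

\end{document}
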